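\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\rH}{\mathrm H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\PH}{\mathbf{PH}}
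\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Toda's theorem without compactness]{Traces on curves, cohomological quantifier elimination, and an algebraic Toda's theorem without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analog of Toda's theorem for the full polynomial hierarchy over an algebraically closed field of any characteristic. The earlier theorems of Basu and of Basu and Patel apply to the compact hierarchy, in which closed conditions are quantified over projective spaces. From an arbitrary first order formula $\Phi$ with a bounded number of quantifier blocks we construct, in polynomial time, two families of affine varieties such that $b_3(X_a)-b_3(X'_a)$ equals $1$ if $\Phi(a)$ is true and $0$ if it is false. So one Betti number, in a degree independent of the number of alternations, is hard for the whole hierarchy. Over $\bbC$ this solves a problem posed by Basu. We also show that the non-uniform compact hierarchy is purely existential, and that $b_0$ suffices to decide it.
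\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this article is to remove the compactness hypothesis from the algebraic Toda's theorem of Basu and Patel \cite{BP}. We deduce this from a cohomological form of quantifier elimination which holds for arbitrary formulas, and which rests in turn on a description of the two quantifiers in the cohomology of affine curves. The results and their relation to earlier work are described below.

Throughout, $k$ is an algebraically closed field and $\ell$ is a prime invertible in $k$. We write $\rH^i(X)$ for \'etale cohomology with coefficients in $\bbQ_\ell$, ignoring Tate twists, $b_i(X)$ for its dimension, and $P(X)=\sum_i b_i(X)T^i$ for the Poincar\'e polynomial. For $k=\bbC$ the $b_i$ are the usual Betti numbers. Varieties may be reducible.

\subsection{Quantifiers and the cohomology of curves}
The tool used in \cite{Basu,BP} is the fibered ruled join. In low degrees its cohomology determines that of the image of a proper map. A formula with negations, or with quantifiers over affine space, defines sets which are only constructible, and that argument no longer applies.

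We use a different mechanism. Let $S$ be a curve which is finite and flat over $\Gm=\Spec k[\epsilon^{\pm1}]$, and call its branches over $\epsilon=0$ its \emph{ends}. For a set $T$ of ends let $T^\perp\subset\rH^1(S)$ be the space of classes with no residue along $T$. If $p:S'\to S$ is finite and flat and $T$ is a set of ends of $S'$, then quantifying along the fibers of $p$ gives sets $\exists T$ and $\forall T$ of ends of $S$, and (Proposition~\ref{prop:quantifiers})
\[
(\exists T)^\perp=(p^*)^{-1}(T^\perp),\qquad (\forall T)^\perp=\tr_p(T^\perp).
\]
The trace $\tr_p$ is not the pull-back along a morphism. After multiplying by $\bbP^1$, however, we can realize it by a diagram of varieties with short equations (Proposition~\ref{prop:trace}). This places everything in $\rH^3$, however many quantifiers there are.

Encoding an and/or tree by linear equations is the idea behind span programs \cite{KW}. That transfers become geometric after $\bbP^1$-suspension is familiar from motivic homotopy theory \cite{Morel}. What we need is a realization whose size is polynomial in the logarithm of the degree of $p$.

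\subsection{Cohomological quantifier elimination}
Our main result is the following.

\begin{theorem*}[cf. Theorem~\ref{thm:qe}]
Let $\Phi(\bA)$ be a prenex formula of size $s$ whose matrix is a system of quadratic equations. Suppose that it has $\omega$ blocks of quantifiers over $k$, and any number of quantifiers over $\{0,1\}$. In time $s^{O(\omega+1)}$ one can write down quadratic equations for two families of affine varieties $X_a,X'_a$ such that, for every value $a$ of $\bA$,
\[
b_3(X_a)-b_3(X'_a)=\begin{cases}1&\text{if $\Phi(a)$ is true,}\\0&\text{if $\Phi(a)$ is false.}\end{cases}
\]
\end{theorem*}

Any matrix can be brought to this shape at the price of one more existential block. The corresponding theorem of \cite{BP} is restricted to negation-free multi-homogeneous formulas, and it uses Betti numbers in a range of degrees which grows with the formula.

To pass from a formula to curves, we replace each quantifier over $k^n$ by a quantifier over finitely many sample points with coordinates in a field of infinitesimals. Sampling by infinitesimal deformation is classical \cite{Canny,Ierardi,BPR}, as is the replacement of generic quantities by a rapidly growing sequence \cite{BCSS,Koiran}. The difficulty here is that the sample points for an outer quantifier depend on the result of eliminating the inner ones, and this result is too large to write down. We show that the sample points nevertheless solve a short system of equations (Proposition~\ref{prop:exists}).

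\subsection{Algebraic Toda's theorem}
Toda \cite{Toda} proved that $\PH\subset\bP^{\#\bP}$. In the Blum--Shub--Smale (B-S-S) model \cite{BSS}, with the Poincar\'e polynomial in the role of counting, analogs for compact versions of the hierarchy were proved by Basu and Zell \cite{BZ} over the reals and by Basu \cite{Basu} over $\bbC$. Basu and Patel \cite{BP} extended the latter to every $k$, in the non-uniform form $\mathbf 1_{\PH^c_k}\subset\#\bP^c_k$. Basu asked whether his inclusion $\PH^c_\bbC\subset\bP_\bbC^{\#\bP^\dagger_\bbC}$ holds with the full hierarchy $\PH_\bbC$ on the left \cite[\S2]{Basu}. We show that it does, and that the same is true in every characteristic.

\begin{theorem*}[cf. Theorem~\ref{thm:toda}]
We have $\mathbf 1_{\PH_k}\subset\#\bP^\dagger_k$. Moreover, every language in the B-S-S polynomial hierarchy over $k$ is many-one reducible in polynomial time to deciding whether the third Betti number of an affine variety, given by quadratic equations, is odd.
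\end{theorem*}

Here $\#\bP^\dagger_k$ is defined like $\#\bP_k^c$, with affine varieties in place of projective ones. Thus compactness is dropped on both sides. Basu's class $\#\bP^\dagger_\bbC$ allows all constructible sets, so it includes the varieties we use.

For varieties defined over $\bbZ$, Scheiblechner \cite{Sch} showed that computing a fixed Betti number is $\mathbf{PSPACE}$-hard. Recent work places feasibility over $\bbC$, and over the reals, in the counting hierarchy \cite{AGS,Meiburg}. Those results concern inputs given by bits. They do not give reductions for inputs which are arbitrary tuples of field elements.

\subsection{The compact hierarchy}
Our last result explains how restrictive compactness is. It also sharpens the theorem of \cite{BP} within its own classes.

\begin{theorem*}[cf. Theorem~\ref{thm:compact}]
Every sequence in $\PH_k^c$ is the projection of a sequence in $\bP_k^c$ along a product of projective spaces. Its characteristic functions have the form $2-b_0(V_z)$, where the $V_z$ are the fibers of a sequence in $\bP_k^c$.
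\end{theorem*}

Section~\ref{sec:curves} treats curves and traces. Section~\ref{sec:qe} contains the quantifier elimination theorem, and Section~\ref{sec:toda} its application to complexity classes. In Section~\ref{sec:compact} we compare the compact and non-compact settings and say what remains open.

\section{Games and the cohomology of curves}\label{sec:curves}
In this section we express the outcome of a finite game over $k((\epsilon))$ by Betti numbers. We freely use proper base change, $\bbA^1$-invariance, the K\"unneth formula, and the vanishing of $\rH^i$, $i\geq2$, for constructible sheaves on affine curves \cite{Milne,SGA4}. Cohomology does not see nilpotents.

\subsection{Blocks and games}
A \emph{block} over a ring $R$ is a system of equations
\begin{equation}\label{eq:block}
y_i^d=f_i(y_1,\ldots,y_n)\quad(1\le i\le n),\qquad d\ge2,\quad f_i\in R[y_1,\ldots,y_n],\quad\deg f_i<d.
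\end{equation}
The leading terms are monic and pairwise coprime. Hence the $R$-algebra defined by \eqref{eq:block} is free of rank $d^n$, with basis the monomials whose exponents are all less than $d$.

\begin{definition}
A \emph{game} over $R$ consists of rings $R=R_0\subset R_1\subset\cdots\subset R_r$, each given by a block over the preceding one, quantifiers $\bQ_1,\ldots,\bQ_r\in\{\exists,\forall\}$, and a \emph{payoff} $g\in R_r$. The variables of the blocks are its \emph{unknowns}.

The game is played at a homomorphism from $R$ to an algebraically closed field $L$ with a valuation $v$. A \emph{position} of level $j$ is an extension of this homomorphism to $R_j$, and a \emph{play} is a position of level $r$. The \emph{moves} from a position are its extensions to the next level. They form a finite non-empty set.

A play is \emph{winning} if $v(g)\ge0$ there, where $v(0)=\infty$. A position of level $j-1$ is winning if some move from it (when $\bQ_j=\exists$) or every move from it (when $\bQ_j=\forall$) is winning. The game is \emph{won} if the position of level $0$ is winning, and \emph{lost} otherwise. It is \emph{decisive} if no play has $v(g)=0$.
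\end{definition}

Let $K$ be an algebraic closure of $k((\epsilon))$, with $v(\epsilon)=1$.

\begin{theorem}\label{thm:game}
Let $\cG$ be a game over $k[\epsilon^{\pm1}]$, played in $K$. Let $c\ge0$ be an integer such that $v(y)\ge-c$ for every unknown $y$ at every play. There are affine varieties $X,X'$ such that $b_3(X)-b_3(X')$ is $0$ if $\cG$ is won and $1$ if $\cG$ is lost.

If the polynomials of $\cG$ are given as lists of terms, with the exponents and $c$ in binary, then quadratic equations for $X$ and $X'$ can be written down in polynomial time. The coefficients of $\cG$ enter these equations as indeterminates.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Ends and quantifiers}
Let $S$ be a non-empty scheme, finite and flat over $\Gm$. Let $\partial S$ be the set of points of $S\times_{\Gm}\Spec k((\epsilon))$. These are the \emph{ends} of $S$, that is, the places over $\epsilon=0$ of its irreducible components. The residue field $L_b$ of an end $b$ is a field of Laurent series over $k$, so $\rH^1(\Spec L_b)$ is one-dimensional. We write $\alpha_b$ for the restriction of $\alpha\in\rH^1(S)$ to $\Spec L_b$. For $T\subset\partial S$ put
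\[
T^\perp=\{\alpha\in\rH^1(S):\alpha_b=0\text{ for all }b\in T\}.
\]

\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item The map $\rH^1(S)\to\bigoplus_{b\in\partial S}\rH^1(\Spec L_b)$ is onto.
\item Let $\bar S$ be an affine variety, with $\epsilon$ among its coordinates, whose open subset $\{\epsilon\ne0\}$ is $S_{\rm red}$. Let $T$ be the set of ends at which all coordinates of $\bar S$ are regular. Then the image of $\rH^1(\bar S)\to\rH^1(S)$ is $T^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S$ is reduced. For $T\subset\partial S$ let $S_T$ be the curve obtained from $S$ by adding a smooth point for each $b\in T$. It is affine, since the places over $\epsilon=\infty$ are still missing. The localization sequence
\[
\rH^1(S_T)\to\rH^1(S)\to\bigoplus_{b\in T}\rH^1(\Spec L_b)\to\rH^2(S_T)=0
\]
proves (1), and shows that $T^\perp$ is the image of $\rH^1(S_T)$.

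In (2), the inclusion $j:S\to\bar S$ factors as $\nu\circ j'$, with $j':S\to S_T$ and $\nu:S_T\to\bar S$. The affine morphism $\nu$ is proper by the valuative criterion and the choice of $T$, so it is finite. Also $\nu^{-1}(S)=S$. Hence $\nu_*j'_!\bbQ_\ell=j_!\bbQ_\ell$, and the natural map $\rH^1(S_T,j'_!\bbQ_\ell)\to\rH^1(S_T)$ factors through $\rH^1(\bar S)$. This map is onto because $T$ is finite. So $\rH^1(\bar S)\to\rH^1(S_T)$ is onto. Note that no assumption on the fiber $\{\epsilon=0\}$ of $\bar S$ was needed.
\end{proof}

A finite locally free morphism $p$ of rank $D$ has a trace $p_*\bbQ_\ell\to\bbQ_\ell$. It commutes with base change and is additive on disjoint unions, and the induced map $\tr_p$ on cohomology satisfies $\tr_p\circ p^*=D$ \cite[XVII, 6.2.3]{SGA4}.

\begin{proposition}\label{prop:quantifiers}
Let $p:S'\to S$ be finite locally free of rank $D>0$, and let $T\subset\partial S'$. Let $\exists T$, respectively $\forall T$, be the set of $b\in\partial S$ such that some, respectively every, end above $b$ lies in $T$. Then
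\[
(\exists T)^\perp=(p^*)^{-1}(T^\perp),\qquad(\forall T)^\perp=\tr_p(T^\perp).
\]
\end{proposition}

\begin{proof}
The scheme $S'\times_S\Spec L_b$ has one connected component for each end $b'$ above $b$. For that component, pull-back and trace are maps between the lines $\rH^1(\Spec L_b)$ and $\rH^1(\Spec L_{b'})$ whose composite is a positive integer. So both are bijective. Thus $(p^*\alpha)_{b'}=0$ if and only if $\alpha_b=0$, which gives the first equality. Also $(\tr_p\beta)_b$ is the sum of the local traces of the $\beta_{b'}$, so $\tr_p(T^\perp)\subset(\forall T)^\perp$.

Conversely, let $\alpha\in(\forall T)^\perp$. Above each $b\notin\forall T$ there is an end outside $T$. By Lemma~\ref{lem:ends}(1) we can therefore choose $\beta_0\in T^\perp$ such that $\alpha-\tr_p\beta_0$ vanishes at every end of $S$. Then $\beta=\beta_0+D^{-1}p^*(\alpha-\tr_p\beta_0)$ lies in $T^\perp$ and has trace $\alpha$.
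\end{proof}

\subsection{A geometric realization of the trace}
Let $p:S'\to S$ be given by a block \eqref{eq:block} over $\mathcal O(S)$, and put $D=d^n$. We identify $\rH^3(S\times\bbP^1)$ with $\rH^1(S)$ by the K\"unneth formula, and likewise for $S'$.

Let $\tilde f_i(y_0,\ldots,y_n)$ be the homogenization of $f_i$ to degree $d-1$. With coordinates $[y_0:\cdots:y_n:t]$, define $\Gamma\subset S\times\bbP^{n+1}$ by
\begin{equation}\label{eq:gamma}
y_i^d=y_0\tilde f_i+t^{d-1}y_{i-1}\qquad(1\le i\le n).
\end{equation}
On $\Gamma$ the coordinates $y_0$ and $t$ have no common zero, so $[y_0:t]$ defines an $S$-morphism $\phi:\Gamma\to S\times\bbP^1$. On each of the charts $y_0=1$ and $t=1$, the system \eqref{eq:gamma} is a block in $y_1,\ldots,y_n$. Hence $\phi$ is finite locally free of rank $D$. Over the point $o=[1:0]$ it restricts to $p$.

With coordinates $[u_0:u_1]$ and $\lambda$, define
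\[
\Sigma=\{u_0t=\lambda u_1y_0\}\subset\Gamma\times\bbP^1\times\bbA^1 .
\]
It has the closed subsets
\[
E=\{\lambda=t=0\}=S'\times\bbP^1,\qquad\Gamma_0=\{\lambda=u_0=0\},\qquad\Gamma_1=\{\lambda=1\}.
\]
Both $\Gamma_0$ and $\Gamma_1$ project isomorphically to $\Gamma$. Put $\Sigma'=\Gamma_0\sqcup\Gamma_1$, and map it to $S\times\bbP^1$ using $[u_0:u_1]$. On $\Gamma_1$ this map is $\phi$. On $\Gamma_0$ it factors through $S\times\{[0:1]\}$, so it induces zero on $\rH^3$.

\begin{proposition}\label{prop:trace}
Let $\alpha\in\rH^1(S)$ and $\beta\in\rH^1(S')$. In the diagram
\[
S\times\bbP^1\longleftarrow\Sigma'\longrightarrow\Sigma\longleftarrow E=S'\times\bbP^1,
\]
there is a class in $\rH^3(\Sigma)$ which restricts to $\beta$ on $E$ and to the pull-back of $\alpha$ on $\Sigma'$ if and only if $D\alpha=\tr_p\beta$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\phi^*$ is bijective on $\rH^3$.} Let $\Gamma_s$ be a geometric fiber of $\Gamma\to S$. Over $[0:1]$ it has the single point $y_0=\cdots=y_n=0$. At that point the equations \eqref{eq:gamma} have linear parts $y_0,\ldots,y_{n-1}$, so $\Gamma_s$ is smooth there. By finite flatness every component of $\Gamma_s$ maps onto $\bbP^1$, and so passes through this point. Hence $\Gamma_s$ is irreducible, and $\rH^2(\bbP^1)\to\rH^2(\Gamma_s)$ is bijective. Since $S$ is an affine curve, the Leray spectral sequence identifies $\rH^3$ of $\Gamma$, and of $S\times\bbP^1$, with $\rH^1$ of the second direct image on $S$. The claim follows by proper base change.

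\emph{Step 2: a class in $\rH^3(\Sigma)$ which vanishes on $E$ and on $\Gamma_0$ is zero.} The projection $\Sigma\to\Gamma\times\bbA^1$ is proper. It is an isomorphism away from $S'\times\{0\}$, whose preimage is $E$. This gives an exact sequence
\[
\rH^3(\Gamma\times\bbA^1)\to\rH^3(\Sigma)\oplus\rH^3(S')\to\rH^3(E).
\]
So a class vanishing on $E$ is pulled back from $\Gamma$. It is then detected on the section $\Gamma_0$.

\emph{Step 3: construction of a class.} The class of $o$ is a morphism $\bbQ_{\ell,\{o\}}\to\bbQ_{\ell,\bbP^1}[2]$ in the derived category of $\bbP^1$. Pulling it back along a morphism $u:Y\to\bbP^1$ gives a map $\gamma_Y:\rH^1(u^{-1}(o))\to\rH^3(Y)$. This commutes with pull-back along morphisms over $\bbP^1$. For $Y=S\times\bbP^1$ it is the K\"unneth identification. Tensoring with a sheaf on $Y$ gives a version with coefficients, natural in the sheaf. Applying this naturality to the trace $\phi_*\bbQ_\ell\to\bbQ_\ell$ on $S\times\bbP^1$ yields $\tr_\phi\gamma_\Gamma(\beta)=\tr_p\beta$. By Step 1,
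\[
\gamma_\Gamma(\beta)=D^{-1}\phi^*(\tr_p\beta).
\]
On $\Sigma$ take $u=[u_0:u_1]$. Then $u^{-1}(o)=S'\times\bbA^1$, which misses $\Gamma_0$. The class $\gamma_\Sigma(\beta)$ therefore restricts to $\beta$ on $E$, to $0$ on $\Gamma_0$, and to $D^{-1}\phi^*(\tr_p\beta)$ on $\Gamma_1$. By Step 2 it is the only class with the first two properties. The proposition follows, since $\phi^*$ is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:game}}
Put $S_j=\Spec R_j$. The ends of $S_j$ are the orbits of $\operatorname{Aut}(K/k((\epsilon)))$ on the positions of level $j$. This group preserves $v$, so the winning positions define sets $T_j\subset\partial S_j$, and $T_{j-1}=\bQ_jT_j$.

Embed $S_r$ in affine space using $\epsilon$, the functions $\epsilon^cy$ for all unknowns $y$, and $g$. Write the equations of the image in these coordinates, and multiply them by a power of $\epsilon$ that clears denominators. Let $\bar S$ be the resulting affine variety. By the choice of $c$, all its coordinates are regular at an end exactly when $v(g)\ge0$ there. So the image of $\rH^1(\bar S)\to\rH^1(S_r)$ is $T_r^\perp$, by Lemma~\ref{lem:ends}(2).

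\emph{A zigzag.} Put $B_j=S_j\times\bbP^1$. Concatenate the following diagrams, for $j=1,\ldots,r$ and then the last one:
\[
\begin{array}{ll}
B_{j-1}\leftarrow B_j\xrightarrow{=}B_j&\text{if }\bQ_j=\exists,\\[2pt]
B_{j-1}\leftarrow\Sigma'_j\rightarrow\Sigma_j\leftarrow B_j\xrightarrow{=}B_j\qquad&\text{if }\bQ_j=\forall,\\[2pt]
B_r\xleftarrow{=}B_r\rightarrow\bar S\times\bbP^1.&
\end{array}
\]
The result is a zigzag $Z_0\leftarrow W_1\to Z_1\leftarrow\cdots\to Z_h$ with $Z_0=\Gm\times\bbP^1$. Call a family of classes $\zeta_i\in\rH^3(Z_i)$ \emph{compatible} if $\zeta_{i-1}$ and $\zeta_i$ have the same pull-back to $W_i$ for each $i$.

Let $V_j\subset\rH^3(B_j)=\rH^1(S_j)$ consist of the classes which extend to a compatible family on the part of the zigzag to the right of $B_j$. By K\"unneth, $V_r=T_r^\perp$. If $\bQ_j=\exists$ then $V_{j-1}=(p^*)^{-1}(V_j)$, where $p:S_j\to S_{j-1}$. If $\bQ_j=\forall$ then $V_{j-1}=\tr_p(V_j)$, by Proposition~\ref{prop:trace}. So $V_j=T_j^\perp$ for all $j$, by Proposition~\ref{prop:quantifiers}. The curve $\Gm$ has one end, which detects $\rH^1(\Gm)=\bbQ_\ell$. Hence
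\begin{equation}\label{eq:V0}
\dim V_0=0\ \text{ if $\cG$ is won},\qquad\dim V_0=1\ \text{ if $\cG$ is lost}.
\end{equation}

\emph{Affine models.} We use Jouanolou's device \cite{Jou}. The square matrices of size $q+1$ with rank one and trace one form an affine variety defined by equations of degree at most two. Taking the image of a matrix maps it to $\bbP^q$, as a locally trivial bundle with affine spaces as fibers. Replace every $Z_i$ and $W_i$ by its preimage under these maps. This does not change cohomology. The arrows lift in the obvious way; for $B_j\to\Sigma_j$, send $y$ to the matrix whose first column is $(1,y,0)$ and whose other columns vanish. Equations for a preimage are obtained by substituting columns for the homogeneous coordinates in all possible ways. There are at most two projective factors, so there are polynomially many substitutions.

\emph{A mapping cylinder.} Let $Z^+$ and $Z^-$ be the disjoint unions of the $Z_i$ with $i$ even and odd, and let $W=\bigsqcup W_i$. The arrows give maps $f^\pm:W\to Z^\pm$. Each disjoint union is realized in affine space by adjoining variables $e_i$ with $\sum e_i=1$ and $e_ie_j=0$ for $i\ne j$, and multiplying the equations of the $i$-th piece by $e_i$. In coordinates $(\lambda,z^+,z^-,w)$ put
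\[
X=\{\lambda=0,\ z^+\in Z^+\}\ \cup\ \{\lambda=1,\ z^-\in Z^-\}\ \cup\ \{w\in W,\ z^\pm=f^\pm(w)\}.
\]
Equations for $X$ are those of $Z^+$ times $1-\lambda$, those of $Z^-$ times $\lambda$, and those of the third set times $\lambda(1-\lambda)$. The first two sets are products of $Z^+$ and $Z^-$ with affine spaces. The third is $\bbA^1\times W$, and it meets each of the others in a copy of $W$. The Mayer--Vietoris sequence of this closed cover reduces to
\[
\cdots\to\rH^q(X)\to\bigoplus_i\rH^q(Z_i)\xrightarrow{\delta^q}\bigoplus_i\rH^q(W_i)\to\rH^{q+1}(X)\to\cdots,
\]
where $\delta^q$ is the difference of the two pull-backs. So $b_3(X)=\dim\coker\delta^2+\dim\ker\delta^3$, and $\ker\delta^3$ is the space of compatible families.

Define $X'$ in the same way, after enlarging $Z_0=\Gm\times\bbP^1$ to $\bbA^1\times\bbP^1$. This leaves $\rH^2(Z_0)$ unchanged and replaces $\rH^3(Z_0)$ by $0$. So $\coker\delta^2$ is unchanged, and $\ker\delta^3$ is replaced by its subspace $\{\zeta_0=0\}$. Therefore $b_3(X)-b_3(X')=\dim V_0$, and \eqref{eq:V0} gives the required formula.

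All our equations have polynomially many terms, with exponents of polynomial bit length. By repeated squaring they are computed by arithmetic circuits of polynomial size. Adding a variable for each gate gives isomorphic varieties defined by quadratic equations. \qed

\begin{example}
Take $r=0$ and $g=a/\epsilon$, with $a\in k$. The game is won exactly when $a=0$. Here $\bar S=\{\epsilon z=a\}$, and $X$ has the cohomology of $\bar S\times\bbP^1$. The curve $\bar S$ is a pair of crossing lines if $a=0$ and a copy of $\Gm$ otherwise, so $b_3(X)$ is $0$ or $1$ accordingly. In both cases $b_3(X')=0$.
\end{example}

\section{Quantifier elimination, cohomology and games}\label{sec:qe}
Consider a formula
\begin{equation}\label{eq:formula}
\Phi(\bA)=(\bQ_1\bX^{(1)})\cdots(\bQ_t\bX^{(t)})\ \bigwedge_{i=1}^q\ p_i(\bA,\bX^{(1)},\ldots,\bX^{(t)})=0,
\end{equation}
where $q\geq1$ and the $p_i$ are polynomials over $k$ of degree at most two. Each $\bX^{(j)}$ is either a non-empty tuple of variables ranging over $k$, or a single variable ranging over $\{0,1\}$. Let $\omega$ be the number of tuples of the first kind. The \emph{size} $s\ge2$ of $\Phi$ is the number of variables plus the number of equations.

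\begin{theorem}\label{thm:qe}
There are two systems of quadratic equations, in $\bA$ and further variables, whose solution sets $X_a,X'_a$ at $\bA=a$ satisfy
\[
b_3(X_a)-b_3(X'_a)=\mathbf 1_{\Phi}(a)\qquad\text{for all }a\in k^{|\bA|}.
\]
Here $\mathbf 1_\Phi(a)\in\{0,1\}$ is the truth value of $\Phi(a)$. If the coefficients of the $p_i$ are regarded as indeterminates, these systems are defined over $\bbZ$, do not depend on $k$ or $\ell$, and can be computed by a Turing machine in time $s^{O(\omega+1)}$.
\end{theorem}

We first build a game which decides $\Phi$ using many infinitesimals, and then reduce to one infinitesimal.

\subsection{Games which decide formulas}
\begin{notation}
Let $F$ be an algebraically closed field and $\cE=(\epsilon_1,\ldots,\epsilon_m)$ a list of \emph{parameters}. We write
\[
F\la\cE\ra=F((\epsilon_1^\bbQ))\cdots((\epsilon_m^\bbQ))
\]
for the field of Hahn series, which is algebraically closed in every characteristic \cite{MacLane}. Its valuation $v$ is the least exponent in $\bbQ^m$, where the sign of a vector is the sign of its last non-zero coordinate. Thus later parameters are infinitely smaller than earlier ones. An element with $v\geq0$ is \emph{bounded}, and its \emph{limit} is its residue in $F$. A sublist of $\cE$ gives an algebraically closed subfield, and $F\la\cE,\cE'\ra=F\la\cE\ra\la\cE'\ra$.
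\end{notation}

\begin{definition}
Let $\Psi(\bA)$ be a formula in the language of rings. A game over $\bbZ[\bA][\cE^{\pm1}]$, with $\cE$ non-empty, \emph{decides} $\Psi$ if the following holds for every algebraically closed field $F$ and every $a\in F^{|\bA|}$. Played at $a$ in $F\la\cE\ra$, the game is decisive, and it is won exactly when $\Psi(a)$ holds in $F$.
\end{definition}

We write the equations and payoff of such a game as sums of monomials with coefficients $\pm1$. Its \emph{size} is the total number of these terms, inputs $\bA$, unknowns and parameters. Its \emph{degree} is the largest sum of the absolute values of the exponents in a term.

The outcome of a decisive game is the limit of a rational function. For any game, define $M_j,N_j\in R_j$ by $M_r=1$, $N_r=1-g$, and
\[
N_{j-1}=\Nm(N_j),\qquad
M_{j-1}=\begin{cases}\Nm(M_j)&\text{if }\bQ_j=\forall,\\ N_{j-1}-\Nm(N_j-M_j)&\text{if }\bQ_j=\exists,\end{cases}
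\]
where $\Nm$ is the norm from $R_j$ to $R_{j-1}$. Put $M=M_0$ and $N=N_0$. These elements are used only in proofs, and are never computed.

\begin{lemma}\label{lem:norm}
Play the game at a homomorphism $x:R\to L$. Then $N(x)=0$ if and only if some play has $g=1$. If the game is decisive, then $N(x)\ne0$ and
\[
v\bigl(M(x)/N(x)-\delta\bigr)>0,
\]
where $\delta=1$ if the game is won and $\delta=0$ if it is lost.
\end{lemma}

\begin{proof}
The value of a norm at a position is the product of the values at the moves from it, with positive multiplicities. This gives the first statement. In a decisive game, $1/(1-g)$ has residue $1$ at winning plays and $0$ at the others. The value of $M_{j-1}/N_{j-1}$ at a position is $\prod\rho$ if $\bQ_j=\forall$, and $1-\prod(1-\rho)$ if $\bQ_j=\exists$, where $\rho$ runs over the values of $M_j/N_j$ at the moves. Now use downward induction on $j$.
\end{proof}

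\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item The formula $p_1=\cdots=p_q=0$ is decided by the game with no blocks and payoff $\sum_ip_i/\epsilon_i$.
\item From a game deciding $\Psi$ one obtains games deciding $\neg\Psi$, $(\exists X\in\{0,1\})\Psi$ and $(\forall X\in\{0,1\})\Psi$. The size increases by $O(1)$. The degree increases by at most $2$ in the first case, and a degree bound $e\geq2$ is preserved in the other two.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the payoff is zero if all $p_i$ vanish, and has negative valuation otherwise. For a Boolean quantifier, make the input $X$ an unknown, with the new first block $X^2=X$.

For negation, reverse all quantifiers, append the existential block $z^2=\epsilon_1^{-1}(gz-1)$, and take $z$ as the payoff. If $v(g)>0$, both roots of $\epsilon_1z^2-gz+1$ have negative valuation. If $v(g)<0$, their valuations are $-v(g)>0$ and $v(g)-v(\epsilon_1)<0$. So the new game is decisive, and an old play is a winning position of the new game exactly when it was not winning before.
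\end{proof}

\subsection{Eliminating a block of quantifiers}
The main step is the following.

\begin{proposition}\label{prop:exists}
Let $\cG$ be a game of degree at most $e\geq2$ which decides $\Psi(\bA,\bX)$, where $\bX=(X_1,\ldots,X_n)$. One can construct a game $\cG'$ which decides $(\exists\bX)\Psi$, has degree at most $e+2$, and has size $O(n)$ times that of $\cG$.
\end{proposition}

We need the standard fact that isolated solutions persist under deformation.

\begin{lemma}\label{lem:lift}
Let $Z$ be an irreducible affine variety of dimension $j$ over $F$. Let $h_1,\ldots,h_j\in F[Z][\cE^{\pm1}]$ have only exponents $\geq0$ in the order of $\bbQ^m$, and let $\bar h_i\in F[Z]$ be their constant terms. Then every isolated common zero $z\in Z(F)$ of the $\bar h_i$ is the limit of an isolated common zero of the $h_i$ in $Z(F\la\cE\ra)$.
\end{lemma}

\begin{proof}
Suppose first that $\cE=(\epsilon)$. Let $C$ be a component through $(z,0)$ of the zero set of the $h_i$ in $Z\times\bbA^1$. Then $\dim C\ge1$, and $(z,0)$ is isolated in $C\cap\{\epsilon=0\}$. So $C$ is a curve on which $\epsilon$ is not constant. A place of $C$ centered at $(z,0)$ is induced by an $F(\epsilon)$-embedding $F(C)\to F\la\epsilon\ra$. This gives a zero with limit $z$, and it is isolated because $C$ is a component.

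In general, $\epsilon_m$ occurs only with non-negative exponents. Set $\epsilon_m=0$ and use induction on $m$. Then apply the first case over $F\la\epsilon_1,\ldots,\epsilon_{m-1}\ra$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Let $\bY$, $\cE$ and $g$ be the unknowns, parameters and payoff of $\cG$. Take copies $\bY^i,\cE^i$ for $1\le i\le n$, and new parameters $\tau=(\tau_1,\ldots,\tau_n)$, $\theta=(\theta_1,\ldots,\theta_n)$ and $\eta$. The parameter list of $\cG'$ is
\[
(\tau,\ \cE,\ \theta,\ \cD),\qquad\text{where }\cD=(\cE^1,\ldots,\cE^n,\eta).
\]
Consider the system in $\mathbf W=(\bX,\bY^1,\ldots,\bY^n)$ which consists, for each $i$, of the equations of $\cG$ with $(\bY^i,\cE^i)$ in place of $(\bY,\cE)$, together with
\begin{equation}\label{eq:sample}
(X_i-\tau_i)\bigl(1-g(\bA,\bX,\bY^i,\cE^i)\bigr)=0.
\end{equation}
It has one equation $h_l=0$ for each variable $W_l$, and $\deg h_l\le e+1$. The first block of $\cG'$ is
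\begin{equation}\label{eq:first}
W_l^{e+2}=\eta^{-1}h_l(\mathbf W)\qquad\text{for all }l,
\end{equation}
with quantifier $\exists$. It is followed by the blocks and quantifiers of $\cG$, in $\bY$ and $\cE$. The payoff is $g'=g+\sum_i\theta_iX_i$. The bounds on size and degree are clear.

Fix $F$ and $a$, and drop $a$ from the notation. Thus the elements $M,N$ attached to $\cG$ lie in $F[\bX][\cE^{\pm1}]$. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:nonzero}
N(x,\cE)\ne0\quad\text{for every $x$ with coordinates in an extension field of $F$,}
\end{equation}
where $\cE$ is a list of indeterminates over that field. Put $F_0=F\la\tau\ra$. The first moves of $\cG'$, that is the solutions of \eqref{eq:first}, lie in $F_0\la\cD\ra$. Call a first move \emph{bounded} if its $\bX$-part $x$ is bounded over $F_0$, and in that case call the limit $\xi\in F_0^n$ of $x$ its \emph{center}.

\emph{Step 1: $\cG'$ is decisive, and a first move is winning if and only if it is bounded and its center satisfies $\Psi$.}
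The parameters $\theta$ do not occur in any block, so every play lies in the subfield $F_0\la\cE,\cD\ra$. In particular no cancellation occurs between $g,\theta_1x_1,\ldots,\theta_nx_n$. If some $x_i$ is unbounded over $F_0$, then $v(\theta_ix_i)<0$, because $\cD$ comes after $\theta$. So $v(g')<0$ at all plays following this move.

Suppose the move is bounded. Then $v(\theta_ix_i)>0$ for all $i$, because $\theta$ comes after $\tau$. Let $\mathcal O$ be the ring of elements of $F_0\la\cE\ra\la\cD\ra$ that are bounded over $F_0\la\cE\ra$, and $\pi:\mathcal O\to F_0\la\cE\ra$ its residue map. Then $\pi(x)=\xi$. A play of $\cG$ at $x$ is integral over $\mathcal O$, so it lies in $\mathcal O$, and $\pi$ maps it to a play at $\xi$. Since $\cG$ is decisive at $\xi$ over $F_0$, either $\pi(g)=0$ or the $\cE$-part of $v(\pi(g))$ is non-zero. In both cases $v(g)\ne0$. So $\cG$ is decisive at $x$, and $v(g')$ has the same sign as $v(g)$. Finally $\pi(N(x))=N(\xi)\ne0$, so $\pi$ maps $M(x)/N(x)$ to $M(\xi)/N(\xi)$. By Lemma~\ref{lem:norm}, $\cG$ has the same outcome at $x$ as at $\xi$. This proves Step 1.

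If $\cG'$ is won, it follows that $(\exists\bX)\Psi$ holds in $F_0$. It then holds in $F$, since an extension of algebraically closed fields is elementary. Conversely, suppose that $\Psi(x^0)$ holds, with $x^0\in F^n$. We must find a bounded first move whose center satisfies $\Psi$.

\emph{Step 2: choice of the center.}
Let $Z\subset\bbA^n_F$ be closed and irreducible. By \eqref{eq:nonzero} the restriction of $N$ to $Z$ is a non-zero element of $F[Z][\cE^{\pm1}]$. Let $\nu_Z$ be its least exponent and $N_Z\in F[Z]$ the corresponding coefficient.

Put $Z_n=\bbA^n$. As long as $N_{Z_j}(x^0)=0$, let $Z_{j-1}$ be a component through $x^0$ of the zero set of $N_{Z_j}$ in $Z_j$. Then $\dim Z_j=j$. The process stops at some $Z_b$, with $b\ge0$ and $N_{Z_b}(x^0)\ne0$. Choose $J\subset\{1,\ldots,n\}$ such that $(X_i)_{i\in J}$ is a transcendence basis of $F(Z_b)$. Choose $\xi\in Z_b(F_0)$, generic over $F$, with $\xi_i=\tau_i$ for $i\in J$.

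Let $\delta$ be the truth value of $\Psi(\xi)$. By Lemma~\ref{lem:norm}, the coefficients of $M-\delta N$ with exponent at most $\nu_{Z_b}$ vanish at $\xi$. So they vanish on $Z_b$, and in particular at $x^0$. Since $v(N(x^0))=\nu_{Z_b}$, the limit of $M(x^0)/N(x^0)$ is $\delta$. Hence $\delta=1$, that is, $\Psi(\xi)$ holds.

\emph{Step 3: finiteness.} Put $G_i=(X_i-\tau_i)N(\bX,\cE^i)$. We claim:
\begin{quote}
$(*)$ On a closed set $Z\subset\bbA^n$ defined over $F$, of dimension at most $j$, any $j$ of the polynomials $G_1,\ldots,G_n$ have finitely many common zeros.
\end{quote}
Impose the equations one at a time. When we come to $G_i$, the current zero set is defined over an algebraically closed field $F'$ over which $\tau_i,\cE^i$ are algebraically independent. By \eqref{eq:nonzero}, $G_i$ vanishes at no $F'$-point. So it vanishes on no component of the current set, and the dimension drops. This proves $(*)$.

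The $\bX$-part of a zero of the system $(h_l)$ is a zero of every $G_i$, by \eqref{eq:sample} and Lemma~\ref{lem:norm}. Over each value of $\bX$, the blocks have finitely many solutions. So $(*)$ shows that $(h_l)$ has finitely many zeros.

\emph{Step 4: lifting the center to a move.} Let $i_{b+1}<\cdots<i_n$ be the indices outside $J$. Put $H_i=X_i-\tau_i$ for $i\in J$, and $H_i=N(\bX,\cE^i)$ for $i\notin J$. For $b\le j\le n$ we construct a point
\[
x^{(j)}\in Z_j\bigl(F_0\la\cE^{i_{b+1}},\ldots,\cE^{i_j}\ra\bigr)
\]
with limit $\xi$ over $F_0$, at which $H_i=0$ for all $i\in J\cup\{i_{b+1},\ldots,i_j\}$.

Start with $x^{(b)}=\xi$. The point $x^{(j-1)}$ is a common zero on $Z_j$ of $N_{Z_j}$ and of $j-1$ of the $H_i$. It is an isolated one, by $(*)$ applied to the zero set of $N_{Z_j}$ in $Z_j$. Moreover $N_{Z_j}$ is the constant term of $H_{i_j}|_{Z_j}$, once we divide by the monomial in $\cE^{i_j}$ with exponent $\nu_{Z_j}$. Lemma~\ref{lem:lift}, with the parameters $\cE^{i_j}$, now provides $x^{(j)}$.

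Let $x=x^{(n)}$. For $i\notin J$, Lemma~\ref{lem:norm} gives a play $y^i$ of the $i$-th copy of $\cG$ at $x$ with payoff $1$. For $i\in J$ let $y^i$ be any play of that copy. Then $(x,y^1,\ldots,y^n)$ is a zero of $(h_l)$ over $F_0\la\cE^1,\ldots,\cE^n\ra$, and it is isolated by Step 3. By Lemma~\ref{lem:lift}, applied to $h_l-\eta W_l^{e+2}$, it is the limit of a solution of \eqref{eq:first}. This solution is a bounded first move with center $\xi$. By Steps 1 and 2, $\cG'$ is won.
\end{proof}

\subsection{Reduction to one parameter}
\begin{lemma}\label{lem:one}
Let $\cG$ decide $\Psi$. Suppose it has $m$ parameters, $\mu$ unknowns, $r$ blocks and degree at most $e\geq2$. Put $C=e^{\mu+r+1}$ and $B=2C+1$, and substitute $\epsilon_i=\epsilon^{B^{i-1}}$. For each $a\in k^{|\bA|}$, the resulting game over $k[\epsilon^{\pm1}]$ is won exactly when $\Psi(a)$ holds. At every play its unknowns have valuation at least $-e^rB^{m-1}$.
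\end{lemma}

\begin{proof}
Play $\cG$ at $a$ in any field with a real-valued valuation $w$, trivial on $k$, such that $|w(\epsilon_i)|\le\rho$ for all $i$. We claim that the unknowns of the $j$-th block have $w\ge-e^j\rho$. Suppose the least valuation among them is $-\kappa<0$. By induction, the equation \eqref{eq:block} for an unknown attaining it gives
\[
d\kappa\le(d-1)\kappa+e\cdot e^{j-1}\rho,
\]
which proves the claim. Taking $\rho=B^{m-1}$ gives the last assertion of the lemma.

It also follows that $w(g)\ge-e^{r+1}\rho$ at each play. The rank of $R_r$ over $R_0$ is at most $e^\mu$. Hence $M$, $N$ and the coefficients $\chi_l$ of $\chi(z)=\Nm_{R_r/R_0}(z-g)$ all have $w\ge-C\rho$. Apply this with $\rho=1$ to extensions of the $\epsilon_i$-adic and $\epsilon_i^{-1}$-adic valuations of $k(\cE)$. We find that all exponents of the Laurent polynomials $M(a)$, $N(a)$ and $\chi_l(a)$ lie in $[-C,C]^m$.

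On the integer points of this box the map $\nu\mapsto\sum_i\nu_iB^{i-1}$ is strictly increasing. So the substitution preserves all comparisons between the valuations of the $\chi_l(a)$, of $N(a)$ and of $M(a)-\delta N(a)$, for $\delta\in\{0,1\}$. By the Newton polygon, a game is decisive exactly when the least valuation among the $\chi_l$ is attained only once. So the new game is decisive. By Lemma~\ref{lem:norm} its outcome is the same as before.
\end{proof}

\subsection{Proof of the cohomological quantifier elimination theorem}
\begin{proof}[Proof of Theorem~\ref{thm:qe}]
Regard the coefficients of the $p_i$ as further free variables. By Lemma~\ref{lem:easy}(1), the matrix of \eqref{eq:formula} is decided by a game of size $O(s^3)$ and degree at most $4$. Treat the quantifiers from the inside out. Use Lemma~\ref{lem:easy}(2) for Boolean quantifiers, Proposition~\ref{prop:exists} for existential quantifiers over $k$, and $\forall=\neg\exists\neg$ for universal ones. Finally negate once more.

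This uses Proposition~\ref{prop:exists} $\omega$ times and negation at most $2\omega+1$ times. We obtain a game deciding $\neg\Phi$, of size $s^{O(\omega+1)}$ and degree $O(\omega+1)$. Lemma~\ref{lem:one} turns it into a game over $k[\epsilon^{\pm1}]$ which is lost exactly when $\Phi(a)$ holds. The exponents of that game, and the bound $c=e^rB^{m-1}$, have $s^{O(\omega+1)}$ bits and do not depend on $a$. Its coefficients are monomials in $a$ and in the coefficients of the $p_i$, up to sign. Now apply Theorem~\ref{thm:game}.
\end{proof}

\section{Toda's theorem over algebraically closed fields}\label{sec:toda}
\subsection{The classes $\bP_k$, $\PH_k$ and $\#\bP_k^\dagger$}
We use the non-uniform setting of \cite{Isik,BP}, with affine spaces in place of projective ones. All dimensions below are polynomially bounded in the index $i$.

\begin{definition}
A sequence $(L_i\subset k^{n_i})_{i\geq0}$ is in $\bP_k$ if membership in $L_i$ is decided by circuits of polynomial size, with constants from $k$, ring operations, and gates which test for zero. The class $\PH_k$ consists of the sequences obtained from these by a fixed number of blocks of quantifiers over $k$. We write $\mathbf 1_{\PH_k}$ for the corresponding sequences of characteristic functions.

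A sequence of functions $(F_i:k^{n_i}\to\bbZ)_{i\geq0}$ is in $\#\bP_k^\dagger$ if $F_i(a)=g_i(P(V_{i,a}))$. Here $V_{i,a}$ is the fiber over $a$ of a variety $V_i\subset\bbA^{n_i}\times\bbA^{m_i}$, and $g_i$ is an integer polynomial in the coefficients of the Poincar\'e polynomial. The equations of $V_i$ and the polynomial $g_i$ must have arithmetic circuits of polynomial size.
\end{definition}

The uniform hierarchy is defined in the same way, with a polynomial time B-S-S machine over $k$ in place of the circuits \cite{BCSS}.

\begin{theorem}[Toda's theorem without compactness]\label{thm:toda}
Let $k$ be algebraically closed, of any characteristic.
\begin{enumerate}
\item $\mathbf 1_{\PH_k}\subset\#\bP_k^\dagger$, and the $g_i$ may be taken to be linear.
\item For each language $L$ in the uniform polynomial hierarchy over $k$, there is a polynomial time B-S-S machine which maps an input $a$ to quadratic equations for an affine variety $V_a$, such that $a\in L$ if and only if $b_3(V_a)$ is odd.
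\item $\PH_\bbC\subset\bP_\bbC^{\#\bP_\bbC^\dagger}$ for the uniform classes of \cite{Basu}, with a single oracle call.
\end{enumerate}
\end{theorem}

\subsection{Proof of the algebraic Toda's theorem}
\begin{proof}[Proof of Theorem~\ref{thm:toda}]
Acceptance by a circuit is equivalent to the solvability of a quadratic system with $O(1)$ new variables for each gate. For a gate whose output $z$ is $1$ if $x=0$ and $0$ otherwise, use $xz=0$ and $xw=1-z$. The same holds for a polynomial time B-S-S machine, and the system can then be produced in polynomial time \cite{BSS}, \cite[Chapter 5]{BCSS}. So in both settings membership is described by formulas \eqref{eq:formula} of polynomial size with $\omega$ fixed. Let $X_a,X'_a$ be given by Theorem~\ref{thm:qe}.

For (2) take $V_a=X_a\sqcup X'_a$. Then $b_3(V_a)\equiv b_3(X_a)-b_3(X'_a)\pmod2$.

For (1) let $q\ge3$ exceed the ambient dimensions of $X_a$ and $X'_a$, and let $U=\{\sum_{j=1}^qz_jw_j=1\}\subset\bbA^{2q}$. This is a bundle of affine spaces over $\bbA^q\setminus\{0\}$, so $P(U)=1+T^{2q-1}$. For $V_a=X_a\sqcup(X'_a\times U)$ we get $b_3(V_a)=b_3(X_a)+b_3(X'_a)$ and $b_{2q+2}(V_a)=b_3(X'_a)$. Hence
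\[
\mathbf 1_L(a)=b_3(V_a)-2b_{2q+2}(V_a).
\]

The oracles of \cite{Basu} return the singular Poincar\'e polynomials of the fibers of any sequence of constructible sets recognized in polynomial time. The universal systems of quadratic equations, placed in affine charts, form such a sequence. So (3) follows from (2) and the comparison theorem for \'etale and singular cohomology.
\end{proof}

Since Theorem~\ref{thm:qe} allows any number of Boolean quantifiers, the same proof applies when polynomially many of them are interleaved with the blocks of quantifiers over $k$.

\section{Compact versus non-compact hierarchies}\label{sec:compact}
We recall the classes of \cite{BP}. For $\mathbf n=(n_1,\ldots,n_q)$ write $\bbP^{\mathbf n}=\prod_j\bbP^{n_j}$ and $|\mathbf n|=\sum_jn_j$. A sequence of closed sets $V_i\subset\bbP^{\mathbf n_i}$ is in $\bP^c_k$ if $|\mathbf n_i|$ is polynomially bounded and $V_i$ has multi-homogeneous equations with circuits of polynomial size. One obtains $\PH_k^c$ by quantifying over a fixed number of the projective factors. The class $\#\bP_k^c$ consists of the functions obtained, by integer circuits of polynomial size, from the Poincar\'e polynomials of the fibers of sequences in $\bP_k^c$.

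\begin{theorem}\label{thm:compact}
Let $(L_i\subset\bbP^{\mathbf m_i})\in\PH^c_k$.
\begin{enumerate}
\item There is a sequence $(W_i\subset\bbP^{\mathbf m_i}\times\bbP^{\mathbf n_i})\in\bP_k^c$ such that $L_i$ is the projection of $W_i$. The number of factors of $\bbP^{\mathbf n_i}$ may grow polynomially.
\item There is a sequence $(V_i)\in\bP_k^c$ whose fibers over $z\in\bbP^{\mathbf m_i}$ satisfy $\mathbf 1_{L_i}(z)=2-b_0(V_{i,z})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We omit the index $i$. We prove (1) by induction on the number of quantifiers, and only a universal quantifier needs an argument. It is removed with witness points, in the manner of \cite{Koiran}.

Let $Y\subset\bbP^{\mathbf m}\times\bbP^q$ be the projection of $W$. Its fibers $Y^y\subset\bbP^{\mathbf m}$ over $y\in\bbP^q$ are closed, and $L=\bigcap_yY^y$. Suppose $y_1,\ldots,y_j$ have been chosen, with $j\geq0$. Pick a point $z$ on each component of $(Y^{y_1}\cap\cdots\cap Y^{y_j})\setminus L$. For each of these finitely many $z$, the set $\{y:z\in Y^y\}$ is a proper closed subset of $\bbP^q$. Choosing $y_{j+1}$ outside their union lowers the dimension of the difference. Hence $L$ is the intersection of $|\mathbf m|+1$ of the sets $Y^y$. It is therefore the projection of the fiber product over $\bbP^{\mathbf m}$ of the corresponding sets $W^y$. This multiplies the circuit size by $O(|\mathbf m|+1)$.

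For (2), multiply the equations of $W$ by $u_0u_1$, where $[u_0:u_1]$ are coordinates on a new factor $\bbP^1$. The fiber of the resulting variety $V$ is
\[
V_z=(W_z\times\bbP^1)\cup(\bbP^{\mathbf n}\times\{0,\infty\}).
\]
It is connected if $W_z\ne\emptyset$, and has two components otherwise.
\end{proof}

Thus the inclusion $\mathbf 1_{\PH_k^c}\subset\#\bP_k^c$ of \cite{BP} needs only $b_0$. The argument depends on the fibers $Y^y$ being closed, and does not apply to $\PH_k$.

\begin{remark}
We do not know whether Theorem~\ref{thm:toda} holds with projective fibers, that is, with $\#\bP_k^c$ on the right and the full hierarchy on the left. The obstacle in our proof is Lemma~\ref{lem:ends}(2), which uses the ordinary cohomology of a singular non-complete variety to select individual ends of a curve. Nor do we settle whether the Euler characteristic suffices, which is also asked in \cite{Basu}, or whether the point counting class of \cite{BC} does (see also \cite{Bur}).
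\end{remark}

\end{document}
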